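\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\exend}{\hfill $\Diamond$}
\DeclareMathOperator{\ND}{ND}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
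\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\dig}{dig}

\title[Nonexpansive subspaces of substitution systems]{Nonexpansive Subspaces of Self-Similar Tilings and $\mathbb{Z}^d$-Substitution Subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the realisation problem of Boyle and Lind for subshifts generated by aperiodic primitive $\Z^d$-substitutions with scalar inflation. A set of hyperplanes is the nonexpansive set of such a shift precisely when its normal vectors form a finite union of rational polyhedral cones and span $\R^d$. We also give an algorithm that computes this set from the substitution. Polyhedrality is proved for all aperiodic self-similar tilings of finite local complexity with scalar inflation, without any Pisot or bijectivity assumption. The main step is to show that finitely many pairs of tilings, each periodic under the substitution, account for all nondeterministic half-spaces.
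\end{abstract}

\maketitle

\section{Introduction}

A linear subspace $V\leqslant\R^d$ is \emph{expansive} for a $\Z^d$-subshift $\X$ if the symbols in some bounded neighbourhood of $V$ determine the whole configuration. Boyle and Lind \cite{BL} made this notion the basis of a theory of directional dynamics. They showed that the nonexpansive hyperplanes of an infinite system form a non-empty compact set, which governs expansiveness in all lower dimensions, and they asked which sets occur. A finer invariant is the set $\ND(\X)$ of \emph{nondeterministic} vectors, that is, those $v\neq0$ for which two distinct configurations agree on the half-space $\{\ip{\cdot}{v}>0\}$; see \cite{ELMW,DMP}.

The answer depends on the class of systems. For general $\Z^2$-actions, every non-empty compact set of lines occurs \cite{BL,Hoc}. For planar shifts of finite type, the constraint is one of computability \cite{Zin}. For algebraic actions, the nondeterministic vectors are described in \cite{ELMW}, and for algebraic subshifts they form a rational polyhedral set by a theorem of Bieri and Groves \cite{BG}.

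Less is known for substitution systems. In one dimension, there are finitely many asymptotic pairs up to translation, and they can be found from the periodic points of the substitution \cite{BD}. In higher dimensions, Barge and Olimb \cite{BO} proved that pairs which are asymptotic on a half-space always exist, and described their branch locus for planar Pisot tilings. Cabezas \cite{Cab} showed that, for a \emph{bijective} constant-shape substitution, $\ND(\X)$ is a union of normal cones of the convex hull of the digit tile. This is the result closest to ours. It relies on the fact that two supertiles of a bijective substitution agree either everywhere or nowhere. Without bijectivity, supertiles can differ along fractal sets, and the shape of the tile no longer restricts the directions. There are also computations for individual examples, such as the Penrose tilings \cite{JR} and the minimal Jeandel--Rao shift \cite{LMM}. To our knowledge, neither a general description, nor an algorithm, nor a realisation theorem was available. In this paper, we provide all three when the inflation is a scalar.

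In Section~\ref{sec:cones}, we work with self-similar tilings, whose tiles may be fractal and whose inflation factor need not be a Pisot number. We prove the following.

\begin{theorem}\label{thm:cones}
Let $\omega$ be an aperiodic primitive tile substitution in $\R^d$ with finite local complexity and scalar inflation $\lambda>1$, and let $\Omega$ be its hull. Then $\ND(\Omega)\cup\{0\}$ is a finite union of closed convex polyhedral cones. For each of these cones, there is a single pair of distinct $\omega$-periodic tilings which agree on a translate of $\{\ip{\cdot}{v}>0\}$ for every non-zero $v$ in the cone.
\end{theorem}

Two tilings in $\Omega$ may overlap in infinitely many ways, but only finitely many of these occur next to a region where they agree. We record the latter in a finite graph, a variant of the overlap graph of Solomyak \cite{Sol97}. Locating the outermost disagreement in a given direction is then a discounted optimisation problem on this graph, and it has an eventually periodic solution.

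In Section~\ref{sec:lattice}, we specialise to \emph{cubic} substitutions, which replace each letter with a block of size $\lambda\times\dots\times\lambda$.

\begin{theorem}\label{thm:algorithm}
Let $\theta$ be an aperiodic primitive cubic substitution on $\Z^d$. Then $\ND(\X_\theta)\cup\{0\}$ is a finite union of rational polyhedral cones, and it is not contained in any closed linear half-space. There is an algorithm which computes these cones from $\theta$.
\end{theorem}

In Section~\ref{sec:realisation}, we show that the nonexpansive hyperplanes obey no further restriction. The examples are Toeplitz shifts that carry a hierarchy of staircase surfaces.

\begin{theorem}\label{thm:realisation}
Let $d\geqslant2$, let $\mathcal H$ be a set of linear hyperplanes in $\R^d$, and put $\Sigma=\bigcup_{V\in\mathcal H}V^\perp$. Then $\mathcal H$ is the set of nonexpansive hyperplanes of $\X_\theta$, for some aperiodic primitive cubic substitution $\theta$, if, and only if, $\Sigma$ is a finite union of rational polyhedral cones and spans $\R^d$.
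\end{theorem}

In the plane, the sets that occur are thus the finite unions of closed arcs of directions with rational endpoints (single points being allowed as arcs) that contain at least two directions. In particular, a unique nonexpansive line, as constructed in \cite{Hoc}, is impossible for these shifts, and so is an isolated one of irrational slope.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tilings and substitutions}

We write $B(x,r)$ for the open Euclidean ball, and $\overline B_r$ for the closed ball of radius $r$ about the origin. A \emph{tile} is a labelled compact subset of $\R^d$ which is the closure of its interior. We fix finitely many \emph{prototiles} with distinct labels, and only consider their translates. A \emph{patch} is a finite set of tiles with disjoint interiors, and a \emph{tiling} is a set of tiles with disjoint interiors that covers $\R^d$. For a patch or tiling $T$ and a set $E\subseteq\R^d$, let $T\sqcap E$ be the set of tiles of $T$ that meet $E$. Two tilings \emph{agree on} $E$ if $T\sqcap E=T'\sqcap E$.

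A \emph{tile substitution} with inflation $\lambda>1$ assigns to each prototile $\tau$ a patch $\omega(\tau)$ with support $\lambda\supp(\tau)$. It extends to patches and tilings via $\omega(\tau+t)=\omega(\tau)+\lambda t$. A vector $b$ with $\tau_1+b\in\omega(\tau)$, for prototiles $\tau$ and $\tau_1$, is called a \emph{digit}. A patch is \emph{legal} if a translate of it is contained in some $\omega^n(\tau)$, and the \emph{hull} $\Omega$ consists of the tilings all of whose patches are legal. Throughout, we assume that $\omega$
\begin{itemize}
\item is \emph{primitive}: for some $n$, each $\omega^n(\tau)$ contains a translate of every prototile;
\item has \emph{finite local complexity} (FLC): up to translation, there are finitely many legal patches below any given diameter;
\item is \emph{aperiodic}: $T+t\neq T$ for all $T\in\Omega$ and $t\neq0$.
\end{itemize}
The one deep result we need is recognisability. Its local form follows from the injectivity of $\omega$ by compactness.

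\begin{fact}[{\cite{Sol98}}]\label{fact:recog}
The map $\omega\colon\Omega\to\Omega$ is injective. Moreover, there is $\rho>0$ with the following property. If $T,T'\in\Omega$, $\kappa\in T$ and $\kappa_1\in\omega(\kappa)$, and if $\omega T$ and $\omega T'$ agree on $\supp(\kappa_1)+\overline B_\rho$, then $\kappa\in T'$.\qed
\end{fact}

Let $\mathcal A$ be a finite alphabet and $\lambda\geqslant2$ an integer. A \emph{cubic substitution} is a map $\theta\colon\mathcal A\to\mathcal A^{\{0,\dots,\lambda-1\}^d}$. We regard it as a tile substitution on labelled copies of $[0,1]^d$, for which FLC is automatic. Its hull consists of the translates of the points of the minimal subshift $\X_\theta\subseteq\mathcal A^{\Z^d}$ generated by $\theta$. We denote the shift action by $(\sigma_nx)_m=x_{m+n}$.

\subsection{Expansive subspaces and cones}

A subspace $V\leqslant\R^d$ is \emph{expansive} if there is $r>0$ such that any two tilings in $\Omega$ that agree on $V+\overline B_r$ are equal. A vector $v\neq0$ belongs to $\ND(\Omega)$ if two distinct tilings in $\Omega$ agree on $\{\ip{\cdot}{v}>0\}$ or, equivalently, on a translate of this set. The same definitions apply to subshifts, where they are invariant under topological conjugacy. Two cube tilings with a common tile lie on the same grid, so it makes no difference whether we apply them to $\X_\theta$ or to the hull of $\theta$.

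The \emph{polar cone} of $E\subseteq\R^d$ is
\[
E^\circ=\{v\in\R^d : \ip{x}{v}\leqslant0\text{ for all }x\in E\}.
\]
A \emph{polyhedral cone} is the polar cone of a finite set. It is \emph{rational} if this set can be chosen in $\Q^d$ or, equivalently, if the cone is generated by finitely many integer vectors.

\subsection{The core of a pair}

For $T,T'\in\Omega$, let $D(T,T')$ be the union of the supports of the tiles in $T\setminus T'$. This is the closure of the complement of the union of the common tiles, so it is symmetric in $T$ and $T'$. The two tilings agree on $E$ exactly when $E$ misses $D(T,T')$. Common tiles are substituted into common tiles, and hence the closed sets $D_n=\lambda^{-n}D(\omega^nT,\omega^nT')$ decrease with $n$. We call
\[
\Delta(T,T')=\bigcap_{n\geqslant0}D_n
\]
the \emph{core} of the pair. In the language of \cite{BO}, it is the set of $x$ for which $T-x$ and $T'-x$ are not stably equivalent.

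\begin{lemma}\label{lem:core}
There is an integer $c\geqslant1$ such that the following hold for all $T,T'\in\Omega$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\Delta(\omega T,\omega T')=\lambda\Delta(T,T')$.
\item Whether $x\in\Delta(T,T')$ depends only on the tiles of $T$ and $T'$ that contain $x$.
\item $\Delta(T,T')\subseteq D(T,T')\subseteq\Delta(T,T')+\overline B_c$. In particular, the core is empty only if $T=T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claims (i), (ii) and the first inclusion in (iii) are immediate. Let $\rho'$ be the sum of $\rho$ and the largest diameter of a prototile. Given $x\in D_0$, choose $\kappa\in T\setminus T'$ containing $x$, and $\kappa_1\in\omega(\kappa)$ containing $\lambda x$. By Fact~\ref{fact:recog}, the set $D(\omega T,\omega T')$ has a point within distance $\rho'$ of $\lambda x$. Iterating, we find points $x_n\in D_n$ with $x_0=x$ and $|x_n-x_{n-1}|\leqslant\rho'\lambda^{-n}$. Their limit lies in every $D_n$. Hence, any integer $c\geqslant\rho'/(\lambda-1)$ will do.
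\end{proof}

We fix this constant $c$. By (iii), a point at distance greater than $c$ from the core lies in a common tile.

\section{Periodic pairs and polyhedral cones}\label{sec:cones}

\subsection{Supporting half-spaces}

For a unit vector $v$, we call $(T,T')$ a \emph{$v$-pair} if
\[
0\in\Delta(T,T')\subseteq\{\ip{\cdot}{v}\leqslant0\}.
\]
All our $v$-pairs come from the following compactness statement.

\begin{lemma}\label{lem:limit}
Let $(T_k,T_k')$ be pairs of tilings in $\Omega$ with cores $\Delta_k$. Suppose that $x_k\in\Delta_k$ and $B(z_k,r_k)\cap\Delta_k=\varnothing$, where
\[
r_k\to\infty,\qquad |z_k-x_k|-r_k\to0,\qquad (z_k-x_k)/r_k\to v.
\]
Then there exists a $v$-pair.
\end{lemma}

\begin{proof}
For large $k$, the point of the segment $[x_k,z_k]$ at distance $2c$ from $x_k$ has distance greater than $c$ from $\Delta_k$. It therefore lies in a common tile of $T_k$ and $T_k'$. Translate the $k$-th pair, together with $x_k$ and $z_k$, so that this tile is a prototile. The points $x_k$ are now bounded. By FLC, we may pass to a subsequence along which $x_k\to x$, and $T_k$ and $T_k'$ eventually agree on every ball with tilings $T\in\Omega$ and $T'\in\Omega$, respectively.

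By Lemma~\ref{lem:core}(ii), the set $\Delta_k$ eventually coincides on every ball with the closed set $\Delta=\Delta(T,T')$. Thus, $x\in\Delta$. If $\ip{y-x}{v}>0$, then
\[
|y-z_k|^2=r_k^2-2r_k\big(\ip{y-x}{v}+o(1)\big)<r_k^2
\]
for large $k$, so $y\notin\Delta$. Hence, $(T-x,T'-x)$ is a $v$-pair.
\end{proof}

For subshifts, part (iii) of the next result is due to Boyle and Lind \cite{BL}; see also \cite{ELMW}.

\begin{proposition}\label{prop:tangent}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item A unit vector $v$ lies in $\ND(\Omega)$ if, and only if, there is a $v$-pair.
\item If $z\notin\Delta(T,T')$ and $x$ is a point of $\Delta(T,T')$ nearest to $z$, then $z-x\in\ND(\Omega)$.
\item A subspace $V$ is nonexpansive if, and only if, $V^\perp$ meets $\ND(\Omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The tilings of a $v$-pair are distinct and agree on $\{\ip{\cdot}{v}>c\}$. Conversely, let $T\neq T'$ agree on $\{\ip{\cdot}{v}>0\}$. Their core $\Delta$ is non-empty, and $h=\sup_{x\in\Delta}\ip{x}{v}$ is finite. Choose $x_k\in\Delta$ with $\ip{x_k}{v}\geqslant h-1/k$, and apply Lemma~\ref{lem:limit} with $z_k=x_k+kv$ and $r_k=k-1/k$.

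(ii) Apply Lemma~\ref{lem:limit} to $(\omega^kT,\omega^kT')$, with $x_k=\lambda^kx$, $z_k=\lambda^kz$ and $r_k=\lambda^k|z-x|$.

(iii) If $v\in V^\perp\cap\ND(\Omega)$, then every set $V+\overline B_r$ lies in a translate of $\{\ip{\cdot}{v}>0\}$, so $V$ is nonexpansive. Conversely, a nonexpansive $V$ admits a pair whose core $\Delta$ is non-empty and satisfies $\delta=\dist(V,\Delta)>0$. Choose $x_k\in\lambda^k\Delta$ with $\dist(x_k,V)\leqslant\lambda^k\delta+1/k$. Let $z_k$ be the orthogonal projection of $x_k$ to $V$, and put $r_k=\lambda^k\delta$. Along a subsequence, $(z_k-x_k)/r_k$ converges to a unit vector in $V^\perp$, and Lemma~\ref{lem:limit} applies to the pairs $(\omega^kT,\omega^kT')$.
\end{proof}

\subsection{The contact graph}

For a prototile $\tau$, put $N(\tau)=\supp(\tau)+\overline B_{2c}$. The \emph{type} of a pair $(T,T')$ at a tile $\tau+t\in T$ is the triple
\[
\big(\tau,\ (T-t)\sqcap N(\tau),\ (T'-t)\sqcap N(\tau)\big).
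\]
If $\tau_1+b\in\omega(\tau)$, then $N(\tau_1)+b\subseteq\lambda N(\tau)$. Consequently, the type $(\tau,P,P')$ of $(T,T')$ at $\tau+t$ determines the type of $(\omega T,\omega T')$ at $\tau_1+b+\lambda t$, namely
\begin{equation}\label{eq:child}
\big(\tau_1,\ (\omega P-b)\sqcap N(\tau_1),\ (\omega P'-b)\sqcap N(\tau_1)\big).
\end{equation}

\begin{definition}
The vertices of the \emph{contact graph} $\G$ are the types $(\tau,P,P')$ with $\tau\notin P'$ and $P\cap P'\neq\varnothing$. For each $\tau_1+b\in\omega(\tau)$ such that the type in Eq.~\eqref{eq:child} is a vertex, there is an edge with digit $b$ from $(\tau,P,P')$ to that vertex.
\end{definition}

This graph is finite by FLC, because $P$ contains $\tau$, and $P'$ contains a tile of $P$. To an infinite path $\pi$ with digits $b_1,b_2,\dots$, we associate the point
\[
\xi(\pi)=\sum_{n\geqslant1}\lambda^{-n}b_n.
\]
The graph need not describe the whole core, but it does describe the points that can be touched by a ball of radius $2c$.

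\begin{lemma}\label{lem:address}
Let $T,T'\in\Omega$ have core $\Delta$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\pi$ is an infinite path in $\G$ that starts at the type of $(T,T')$ at $\tau+t\in T$, then $t+\xi(\pi)$ lies in $\Delta\cap\supp(\tau+t)$.
\item If $x\in\Delta$ and $|z-x|=\dist(z,\Delta)=2c$ for some $z$, then $x=t+\xi(\pi)$ for some $\tau+t$ and $\pi$ as in \textup{(i)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Eq.~\eqref{eq:child}, the path selects tiles $\kappa_n\in\omega^nT$, with $\kappa_0=\tau+t$ and $\kappa_{n+1}\in\omega(\kappa_n)$, such that the type of $(\omega^nT,\omega^nT')$ at $\kappa_n$ is its $n$-th vertex. In particular, $\kappa_n\notin\omega^nT'$. The sets $\lambda^{-n}\supp(\kappa_n)\subseteq D_n$ are nested and shrink to $t+\xi(\pi)$.

(ii) For each $n$, the tiles of $\omega^nT\setminus\omega^nT'$ that contain $\lambda^nx$ form a finite non-empty set. The parent of such a tile belongs to the corresponding set for $n-1$. By K\H{o}nig's lemma, we can choose one tile $\kappa_n$ from each set so that $\kappa_{n+1}\in\omega(\kappa_n)$.

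The ball $B(\lambda^nz,2c\lambda^n)$ misses $\lambda^n\Delta$ and contains the open ball of radius $2c$ about $\lambda^nx+z-x$. Hence, the latter point lies in a common tile of $\omega^nT$ and $\omega^nT'$, and this tile meets $\supp(\kappa_n)+\overline B_{2c}$. The type at $\kappa_n$ is therefore a vertex of $\G$, and these vertices form the required path.
\end{proof}

A \emph{lasso} is an infinite path that consists of a (possibly empty) simple path followed by a simple cycle, the latter repeated forever. There are finitely many lassos. The next lemma is the classical optimality of stationary policies in discounted dynamic programming \cite{Bla}; compare \cite{SW} for convex hulls of self-similar tiles.

\begin{lemma}\label{lem:lasso}
For every $v\in\R^d$ and every infinite path $\pi$ in $\G$, there is a lasso $\pi'$ with the same initial vertex such that $\ip{\xi(\pi')}{v}\geqslant\ip{\xi(\pi)}{v}$.
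\end{lemma}

\begin{proof}
Discard the vertices at which no infinite path starts. Let $g(s)$ be the supremum of $\ip{\xi(\cdot)}{v}$ over the infinite paths from $s$. Then $\lambda g(s)$ is the maximum of $\ip{b}{v}+g(s')$ over the edges $s\to s'$, where $b$ is the digit of the edge. Choose one maximising edge at each vertex. Following these edges from $s$ produces a lasso $\pi'$, and iterating the identity gives $\ip{\xi(\pi')}{v}=g(s)$.
\end{proof}

\subsection{Main result}

Let $\gamma$ be a simple cycle in $\G$ of length $p$, based at $(\tau,P,P')$, with digits $b_1,\dots,b_p$. Put $\xi_\gamma=\xi(\gamma\gamma\cdots)$ and $t_\gamma=\sum_{n=1}^p\lambda^{p-n}b_n$, so that $\lambda^p\xi_\gamma=t_\gamma+\xi_\gamma$. By Eq.~\eqref{eq:child}, we have $P\subseteq\omega^pP-t_\gamma$, that is,
\[
P-\xi_\gamma\subseteq\omega^p(P-\xi_\gamma),
\]
and likewise for $P'$. Since $\xi_\gamma\in\supp(\tau)$, both $P-\xi_\gamma$ and $P'-\xi_\gamma$ cover $\overline B_{2c}$. Thus,
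\[
S_\gamma=\bigcup_{n\geqslant0}\omega^{np}(P-\xi_\gamma)\qquad\text{and}\qquad S'_\gamma=\bigcup_{n\geqslant0}\omega^{np}(P'-\xi_\gamma)
\]
are tilings in $\Omega$ that are fixed by $\omega^p$. They are distinct, because $P'$ covers $\supp(\tau)$ and does not contain $\tau$. We write $D_\gamma=D(S_\gamma,S'_\gamma)$ and $\Delta_\gamma=\Delta(S_\gamma,S'_\gamma)$, and note that $\lambda^p\Delta_\gamma=\Delta_\gamma$.

\begin{proposition}\label{prop:periodic}
One has $\ND(\Omega)=\bigcup_\gamma\Delta_\gamma^\circ\setminus\{0\}$, where $\gamma$ runs through the finitely many based simple cycles of $\G$.
\end{proposition}

\begin{proof}
If $v\in\Delta_\gamma^\circ$ is a unit vector, then $S_\gamma$ and $S'_\gamma$ agree on $\{\ip{\cdot}{v}>c\}$ by Lemma~\ref{lem:core}(iii). So, $v\in\ND(\Omega)$.

Conversely, let $v\in\ND(\Omega)$ be a unit vector, and let $(T,T')$ be a $v$-pair with core $\Delta$. Lemma~\ref{lem:address}(ii), applied with $z=2cv$, gives $0=t+\xi(\pi)$ for a suitable tile and path. Choose a lasso $\pi'$ as in Lemma~\ref{lem:lasso}, and put $x=t+\xi(\pi')$. Then $\ip{x}{v}\geqslant0$. On the other hand, $x\in\Delta$ by Lemma~\ref{lem:address}(i), which forces $\ip{x}{v}=0$.

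Suppose that $\pi'$ enters its cycle $\gamma$ after $m$ steps, at the vertex $(\tau,P,P')$. The tilings $\omega^m(T-x)$ and $\omega^m(T'-x)$ then contain $P-\xi_\gamma$ and $P'-\xi_\gamma$, respectively. Their core $\lambda^m(\Delta-x)$ lies in $\{\ip{\cdot}{v}\leqslant0\}$, and it coincides with $\Delta_\gamma$ on $B(0,2c)$ by Lemma~\ref{lem:core}(ii). As $\lambda^p\Delta_\gamma=\Delta_\gamma$, it follows that $v\in\Delta_\gamma^\circ$.
\end{proof}

It remains to replace $\Delta_\gamma$ with a finite set. Let $F_\gamma$ consist of the points $t+\xi(\pi)$, where $\tau+t\in S_\gamma$ meets $\overline B_{7c}$, and $\pi$ is a lasso that starts at the type of $(S_\gamma,S'_\gamma)$ at this tile. This set is finite. It lies in $\Delta_\gamma$ by Lemma~\ref{lem:address}(i), whence $\Delta_\gamma^\circ\subseteq F_\gamma^\circ$.

\begin{lemma}\label{lem:rolling}
Let $v\in F_\gamma^\circ$ be a unit vector. If $v\in\Delta_\gamma^\circ$, then $\dist(4cv,D_\gamma)\geqslant3c$. Otherwise, $\dist(4cv,D_\gamma)\leqslant2c$.
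\end{lemma}

\begin{proof}
If $v\in\Delta_\gamma^\circ$, then $D_\gamma\subseteq\{\ip{\cdot}{v}\leqslant c\}$, which gives the first claim. Now, assume that $\dist(4cv,D_\gamma)>2c$. We move a ball of radius $2c$, with its centre in the convex set
\[
Z=\{z\in\R^d:\ip{z}{v}>2c,\ |z|<5c\}.
\]
Suppose that $\dist(z,\Delta_\gamma)=2c$ for some $z\in Z$. A nearest point $x\in\Delta_\gamma$ then satisfies $|x|<7c$ and $\ip{x}{v}>0$. Lemmas~\ref{lem:address} and~\ref{lem:lasso} yield a point $y\in F_\gamma$ with $\ip{y}{v}\geqslant\ip{x}{v}>0$, which contradicts $v\in F_\gamma^\circ$.

So, the continuous function $\dist(\cdot,\Delta_\gamma)$ omits the value $2c$ on $Z$. It exceeds $2c$ at $4cv\in Z$, and hence on all of $Z$. If $|x|<3c$ and $\ip{x}{v}>0$, then $x+2cv\in Z$, and therefore $x\notin\Delta_\gamma$. Since $\lambda^p\Delta_\gamma=\Delta_\gamma$, the restriction on $|x|$ can be dropped, and $v\in\Delta_\gamma^\circ$.
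\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
By Lemma~\ref{lem:rolling}, the unit vectors of $\Delta_\gamma^\circ$ form an open and closed subset of the unit vectors of $F_\gamma^\circ$. The unit vectors of a convex cone form a connected set, unless the cone is a line. Thus, $\Delta_\gamma^\circ$ equals $\{0\}$, or $F_\gamma^\circ$, or a closed ray in the line $F_\gamma^\circ$. It is polyhedral in each case. The theorem now follows from Proposition~\ref{prop:periodic}, with $(S_\gamma,S'_\gamma)$ as the pair for the cone $\Delta_\gamma^\circ$.
\end{proof}

Together with Proposition~\ref{prop:tangent}(iii), this shows that the expansive subspaces of a given dimension form a semialgebraic subset of the Grassmannian. The connected components of this subset are the \emph{expansive components} of \cite{BL}, so we obtain the following.

\begin{corollary}
In the setting of Theorem~\ref{thm:cones}, there are only finitely many expansive components in each dimension.\qed
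\end{corollary}

\section{The lattice case}\label{sec:lattice}

Throughout this section, $\theta$ is an aperiodic primitive cubic substitution.

\subsection{Rationality and the algorithm}

\begin{proposition}\label{prop:algorithm}
The cones $\Delta_\gamma^\circ$ are rational, and they can be computed from $\theta$.
\end{proposition}

\begin{proof}
Here, $\lambda$ is an integer and the digits lie in $\Z^d$, so $\xi(\pi)\in\Q^d$ for every lasso $\pi$. The tiles of $S_\gamma$ and $S'_\gamma$ lie on the grid $\Z^d-\xi_\gamma$. Hence, $F_\gamma\subseteq\Q^d$, and each of the three possibilities for $\Delta_\gamma^\circ$ is a rational cone. The computation proceeds as follows.
\begin{enumerate}[label=\textbf{(\arabic*)},leftmargin=*]
\item Start with the blocks of side $2$ that occur in the patterns $\theta(a)$. Repeatedly add the blocks of side $2$ that occur in the $\theta$-image of a block already found. This terminates with the list of all legal blocks of side $2$. The legal blocks of side at most $\lambda^m$ are those that occur in their images under $\theta^m$. So, the legal patterns of any given size can be listed.
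\item For a given integer $\rho$, the property in Fact~\ref{fact:recog} only involves legal patterns of bounded size, so it can be tested. Testing $\rho=1,2,\dots$ in turn yields an admissible $\rho$, and hence $c$.
\item Construct $\G$ and its lassos. For each based simple cycle $\gamma$, compute $S_\gamma$ and $S'_\gamma$ on $\overline B_{9c+\sqrt d}$, and from these the set $F_\gamma$.
\item In each of the at most two connected components of the set of unit vectors of $F_\gamma^\circ$, choose a vector $v$ with rational direction. Compute $\dist(4cv,D_\gamma)$ accurately enough to separate the two cases of Lemma~\ref{lem:rolling}. This decides whether the component belongs to $\Delta_\gamma^\circ$.\qedhere
\end{enumerate}
\end{proof}

\subsection{A consequence of aperiodicity}

For any infinite subshift, the origin lies in the convex hull of the nondeterministic unit vectors \cite{DMP}. In our setting, it lies in the interior.

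\begin{proposition}\label{prop:span}
There is no $u\neq0$ such that $\ip{u}{v}\geqslant0$ for all $v\in\ND(\X_\theta)$.
\end{proposition}

\begin{proof}
Suppose that $u$ exists. By Proposition~\ref{prop:algorithm}, the condition on $u$ defines a rational polyhedral cone, so we may take $u\in\Z^d$. Let $\Delta$ be the core of two distinct tilings, and put $\varphi(t)=\dist(tu,\Delta)^2$. If $y\in\Delta$ is nearest to $tu$, then $tu-y\in\ND(\X_\theta)\cup\{0\}$ by Proposition~\ref{prop:tangent}(ii). For $h>0$, we get
\[
\varphi(t-h)\leqslant|tu-y-hu|^2\leqslant\varphi(t)+h^2|u|^2.
\]
For $t>0$, applying this $m$ times with $h=t/m$ gives $\varphi(0)\leqslant\varphi(t)+t^2|u|^2/m$. Hence, $\varphi(t)\geqslant\varphi(0)$.

Now, let $x,x'\in\X_\theta$, viewed as tilings, be distinct and agree on $\overline B_c$. Then $\varphi(0)>c^2$, so they agree on the ray $\{tu:t\geqslant0\}$ by Lemma~\ref{lem:core}(iii). Consequently, there are only finitely many sequences $(x_{ku})_{k\geqslant0}$ with $x\in\X_\theta$. The one-sided shift maps this finite set onto itself, so some power of it is the identity. Thus, a non-zero multiple of $u$ is a period of every point of $\X_\theta$, which contradicts aperiodicity.
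\end{proof}

Theorem~\ref{thm:algorithm} follows from Propositions~\ref{prop:periodic}, \ref{prop:algorithm} and~\ref{prop:span}.

\subsection{Extended symmetries in the plane}

An \emph{extended symmetry} of $\X$ with linear part $M\in\mathrm{GL}(d,\Z)$ is a homeomorphism $\Phi$ of $\X$ such that $\Phi\circ\sigma_n=\sigma_{Mn}\circ\Phi$ for all $n$; see \cite{BRY}. By uniform continuity, $M^{-\mathsf T}$ preserves $\ND(\X)$. This was exploited in \cite{Cab} for bijective substitutions, and it now gives a general criterion.

\begin{corollary}
Let $d=2$. If $\ND(\X_\theta)\neq\R^2\setminus\{0\}$, then the linear parts of the extended symmetries of $\X_\theta$ form a finite group.
\end{corollary}

\begin{proof}
The boundary of the closed set $\ND(\X_\theta)\cup\{0\}$ consists of finitely many rational rays. Suppose that they all lie in one line. Each of the two complementary open half-planes is then contained in $\ND(\X_\theta)$ or disjoint from it. Both meet it by Proposition~\ref{prop:span}, so $\ND(\X_\theta)=\R^2\setminus\{0\}$, contrary to our assumption. Hence, the primitive integer vectors on the boundary rays span $\R^2$. The matrices $M^{-\mathsf T}$ permute this finite set, and the claim follows.
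\end{proof}

\section{Prescribing the nonexpansive hyperplanes}\label{sec:realisation}

The conditions in Theorem~\ref{thm:realisation} are necessary by Theorem~\ref{thm:algorithm} and Proposition~\ref{prop:tangent}(iii). By the same proposition, their sufficiency follows from the next result.

\begin{theorem}\label{thm:construction}
Let $d\geqslant2$, and let $\Sigma=-\Sigma$ be a finite union of rational polyhedral cones that spans $\R^d$. For every sufficiently large prime $\lambda$, there is an aperiodic primitive cubic substitution $\theta$ of side $\lambda$ with $\ND(\X_\theta)=\Sigma\setminus\{0\}$.
\end{theorem}

\subsection{The staircase shift}

Every rational polyhedral cone is a finite union of cones generated by subsets of bases of $\Z^d$; see \cite[Sec.~2.6]{Ful}. We may thus write $\Sigma=C_1\cup\dots\cup C_N$, where the generators $a_{q,1},\dots,a_{q,k_q}$ of $C_q$ are part of such a basis. Choose dual vectors $u_{q,j}\in\Z^d$, so that $\ip{a_{q,i}}{u_{q,j}}$ equals $1$ for $i=j$ and $0$ otherwise.

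Let $A\subseteq\Sigma$ consist of all the vectors $a_{q,i}$ and $a_{q,i}+a_{q,j}$ with $i\neq j$. Each of them is a primitive integer vector. Fix $w\in\Z^d$ with $\ip{a}{w}\neq0$ for all $a\in A$, and let $\lambda$ be any prime larger than $N$, $d$ and all the numbers $|\ip{a}{w}|$. We put
\[
\eta_{q,i}=q\ip{a_{q,i}}{w}.
\]
Neither $\eta_{q,i}$ nor $\eta_{q,i}+\eta_{q,j}$, for $i\neq j$, is divisible by $\lambda$.

For a $\lambda$-adic integer $t\in\Z_\lambda$, let $\dig_m(t)\in\F_\lambda$ be the coefficient of $\lambda^m$ in its expansion. For $t\neq0$, let $\val(t)$ be its valuation and $\lead(t)=\dig_{\val(t)}(t)$ its lowest non-zero digit. We call $z\in\Z_\lambda^d$ \emph{generic} if $\ip{a}{z}\notin\Z$ for all $a\in A$. The generic points are dense, and their set is preserved by integer translations and by multiplication with $\lambda$.

For generic $z$, the \emph{tags} at $z$ are the values $\lead\ip{a}{z}$ with $a\in A$. The index $(q,i)$ is \emph{active at $z$ with level $\nu$} if
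\[
\ip{a_{q,i}}{z}\equiv\lambda^\nu\eta_{q,i}\pmod{\lambda^{\nu+1}}.
\]
So, $(q,i)$ is active exactly when $\lead\ip{a_{q,i}}{z}=\eta_{q,i}$ in $\F_\lambda$, and its level is then $\val\ip{a_{q,i}}{z}$. Next, define
\[
H_{q,\nu}(z)=\sum_{j=1}^{k_q}\dig_{\nu+1}\big(\ip{a_{q,j}}{z}-\lambda^\nu\eta_{q,j}\big)\in\F_\lambda.
\]
Subtracting $1$ from $t$ lowers $\dig_{\nu+1}(t)$ by $1$ if $\lambda^{\nu+1}$ divides $t$, and leaves it unchanged otherwise. Hence,
\begin{equation}\label{eq:step}
H_{q,\nu}(z)-H_{q,\nu}(z-u_{q,j})=
\begin{cases}
1,&\text{if $(q,j)$ is active at $z$ with level $\nu$},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
The level sets of $H_{q,\nu}$ are therefore bounded by staircase surfaces, with steps of size $\lambda^{\nu+1}$. We draw one in every $\lambda$ of these surfaces. Formally, the \emph{mark} $m_{q,i}(z)$ equals $1$ if $(q,i)$ is active at $z$ with some level $\nu$ and $H_{q,\nu}(z)=0$, and it equals $0$ otherwise.

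Let $f(z)$ be the list of all tags and marks at $z$, which takes values in a finite alphabet. Put $x^z=(f(z+n))_{n\in\Z^d}$, and let $\X$ be the closure of $\{x^z:z\text{ generic}\}$.

\begin{lemma}\label{lem:minimal}
The subshift $\X$ is minimal, and none of its points has a non-zero period.
\end{lemma}

\begin{proof}
The function $f$ is locally constant on the generic points. Given a finite pattern of $x^z$, there is thus an $m$ such that the pattern occurs in $x^{z'}$ at every offset $n$ with $z'+n\equiv z\pmod{\lambda^m}$. These offsets form a coset of $\lambda^m\Z^d$, which proves minimality.

A period $n\neq0$ of one point would then be a period of all points. Since $A$ spans $\R^d$, there is $a\in A$ with $\ip{a}{n}\neq0$. For generic $z$ sufficiently close to $n$, we have $\lead\ip{a}{z+n}=2\lead\ip{a}{z}\neq\lead\ip{a}{z}$. So, $n$ is not a period of $x^z$.
\end{proof}

\subsection{Self-similarity}

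We recognise $\X$ as a substitution shift through the standard technique of collaring.

\begin{lemma}\label{lem:recode}
Let $\mathbb Y$ be a minimal $\Z^d$-subshift and $\lambda\geqslant2$ an integer. If there is a continuous map $\Theta\colon\mathbb Y\to\mathbb Y$ with $\Theta\circ\sigma_n=\sigma_{\lambda n}\circ\Theta$ for all $n$, then $\mathbb Y$ is topologically conjugate to $\X_\theta$, for a primitive cubic substitution $\theta$ of side $\lambda$.
\end{lemma}

\begin{proof}
Choose $R$ such that $y|_{[-R,R]^d}$ determines $\Theta y$ on $[0,\lambda-1]^d$. Then $y|_{[-2R,2R]^d}$ determines $\Theta y$ on $[-\lambda R,\lambda R+\lambda-1]^d$, which contains $[-2R,2R+\lambda-1]^d$. In the higher block presentation with window $[-2R,2R]^d$, the map $\Theta$ is therefore given by a cubic substitution $\theta$. The patterns $\theta^m(a)$ occur in this presentation. By minimality, they contain any given pattern of it once $m$ is large. Hence, $\theta$ is primitive and generates this subshift.
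\end{proof}

\begin{lemma}\label{lem:selfsimilar}
The assignment $x^z\mapsto x^{\lambda z}$ extends to a map $\Theta\colon\X\to\X$ as in Lemma~\ref{lem:recode}.
\end{lemma}

\begin{proof}
It suffices to show that, for each $r\in\{0,\dots,\lambda-1\}^d$, the value $f(\lambda z+r)$ is a function of the restriction of $x^z$ to a fixed finite set.

We first recover the residue of $\ip{a}{z}$ modulo $\lambda$, for $a\in A$. It equals $\lead\ip{a}{z+jw}-j\ip{a}{w}$ for all but one $j\in\{0,\dots,\lambda-1\}$. As $\lambda\geqslant3$, it is the majority value of this expression.

Next, consider the tags. If $\lambda\nmid\ip{a}{r}$, then $\lead\ip{a}{\lambda z+r}$ is the residue of $\ip{a}{r}$. Otherwise, it equals $\lead\ip{a}{z+n}$, where $n\in\Z^d$ is a fixed solution of $\ip{a}{n}=\ip{a}{r}/\lambda$.

Finally, consider the mark $m_{q,i}(\lambda z+r)$. If $\lambda\nmid\ip{a_{q,i}}{r}$, then $(q,i)$ can only be active with level $0$, and $H_{q,0}(\lambda z+r)$ depends only on $r$ and on the residues recovered above. Otherwise, put $n=\sum_j\lfloor\ip{a_{q,j}}{r}/\lambda\rfloor u_{q,j}$. Then
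\[
\ip{a_{q,j}}{\lambda z+r}=\lambda\ip{a_{q,j}}{z+n}+e_j,\qquad\text{with }0\leqslant e_j<\lambda\text{ and }e_i=0.
\]
Thus, $(q,i)$ is active at $\lambda z+r$ with level $\nu+1$ exactly when it is active at $z+n$ with level $\nu$, and $H_{q,\nu+1}(\lambda z+r)=H_{q,\nu}(z+n)$. This gives $m_{q,i}(\lambda z+r)=m_{q,i}(z+n)$.
\end{proof}

\subsection{The nondeterministic vectors}

The corners of the staircases supply the vectors we want.

\begin{lemma}\label{lem:corner}
One has $\Sigma\setminus\{0\}\subseteq\ND(\X)$.
\end{lemma}

\begin{proof}
Fix $q$. For each $\nu$, choose generic points with
\[
z_\nu\equiv\lambda^\nu qw\qquad\text{and}\qquad z'_\nu\equiv\lambda^\nu qw-\lambda^{\nu+1}u_{q,1}\pmod{\lambda^{\nu+2}}.
\]
We compare $f(z_\nu+n)$ with $f(z'_\nu+n)$, for fixed $n\in\Z^d$ and large $\nu$.

If $\ip{a}{n}\neq0$, then $\ip{a}{z_\nu+n}$ and $\ip{a}{z'_\nu+n}$ have the same valuation and lowest non-zero digit as $\ip{a}{n}$. When $a=a_{q',i}$, the mark $m_{q',i}$ at these two points depends only on their residues modulo a fixed power of $\lambda$. So, it is the same at both, and independent of $\nu$.

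If $\ip{a}{n}=0$, then both numbers have valuation $\nu$ and lowest non-zero digit $q\ip{a}{w}$. When $a=a_{q',i}$, the index $(q',i)$ is thus active precisely for $q'=q$, because $\lambda>N$. In that case, let $b(n)\leqslant d-1$ be the number of $j$ with $\ip{a_{q,j}}{n}<0$. The high digits of a negative integer equal $-1$ in $\F_\lambda$, so
\[
H_{q,\nu}(z_\nu+n)=-b(n)\qquad\text{and}\qquad H_{q,\nu}(z'_\nu+n)=-b(n)-1.
\]
Since $\lambda>d$, the first value vanishes exactly when $b(n)=0$, and the second never does.

It follows that $x^{z_\nu}$ and $x^{z'_\nu}$ converge to two points of $\X$. These differ at the origin, and they differ only at positions $n$ with $\ip{a_{q,j}}{n}\geqslant0$ for all $j$. Hence, they agree on $\{\ip{\cdot}{v}>0\}$ for every non-zero $v\in-C_q$. As $\Sigma=\bigcup_q(-C_q)$, the claim follows.
\end{proof}

In every other direction, a disagreement can be followed along a staircase to infinity.

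\begin{lemma}\label{lem:climb}
One has $\ND(\X)\subseteq\Sigma$.
\end{lemma}

\begin{proof}
Let $v\notin\Sigma$, and suppose that $x,x'\in\X$ agree on $\{\ip{\cdot}{v}>0\}$. For $a\in A$, the vector $v$ is not a multiple of $a$, so there is $u\in\Z^d$ with $\ip{a}{u}=0$ and $\ip{u}{v}>0$. The tag belonging to $a$ is $u$-periodic in every point of $\X$. Therefore, $x$ and $x'$ have the same tags everywhere.

We now fix $q$, drop it from the notation, and compare the marks $m_1,\dots,m_k$. If $v$ is not in the span of $a_1,\dots,a_k$, there is $u\in\Z^d$ orthogonal to all of them with $\ip{u}{v}>0$. The marks are $u$-periodic, so they agree everywhere. Otherwise, write $v=\sum_jv_ja_j$, where $v_j=\ip{u_j}{v}$. Since neither $v$ nor $-v$ lies in $C_q$, there are indices with $v_\alpha>0>v_\beta$.

Call $i\neq j$ \emph{linked} at a generic point $z$ if both are active there with the same level. When both are active, $\lead\ip{a_i+a_j}{z}$ equals $\eta_i+\eta_j$ if their levels coincide, and $\eta_i$ or $\eta_j$ if they do not. So, being active and being linked can be read off from the tags at $z$. Suppose that $i$ is active at $z$, and let $j\neq i$. Eq.~\eqref{eq:step} gives the following rules.
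\begin{enumerate}[label=\textup{(\alph*)}]
\item If $i$ and $j$ are not linked at $z$, then $m_i(z-u_j)=m_i(z)$.
\item If they are linked at $z$, then $m_i(z)=m_j(z)$ and $m_i(z-u_j)=m_j(z-u_i)$.
\end{enumerate}
These are local relations between tags and marks, so they hold at every position of every point of $\X$.

Call $(n,i)$ a \emph{defect} if the marks $m_i$ of $x$ and $x'$ differ at $n$. In that case, $i$ is active at $n$, and hence also at $n+u_j$ for $j\neq i$. Since $x$ and $x'$ have the same tags, every defect produces another one according to the following table.
\[
\begin{array}{c|l|c|c}
\text{defect}&\text{condition}&\text{next defect}&\text{change in }\ip{n}{v}\\ \hline
(n,i),\ i\neq\alpha& i,\alpha\text{ not linked at }n+u_\alpha&(n+u_\alpha,\,i)&v_\alpha\\
(n,i),\ i\neq\alpha& i,\alpha\text{ linked at }n+u_\alpha&(n+u_\alpha-u_i,\,\alpha)&v_\alpha-v_i\\
(n,\alpha)&\alpha,\beta\text{ not linked at }n&(n-u_\beta,\,\alpha)&-v_\beta\\
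(n,\alpha)&\alpha,\beta\text{ linked at }n&(n,\beta)&0
\end{array}
\]
Along the resulting sequence of defects, the second row is used at most once with $i\neq\beta$, and the last row is never used twice in succession. Every other step increases $\ip{n}{v}$ by at least $\min\{v_\alpha,-v_\beta\}>0$. The sequence would thus enter the half-space on which $x$ and $x'$ agree. So, there are no defects, and $x=x'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
By Lemmas~\ref{lem:minimal}, \ref{lem:recode} and~\ref{lem:selfsimilar}, the shift $\X$ is topologically conjugate to $\X_\theta$, for an aperiodic primitive cubic substitution $\theta$ of side $\lambda$. Lemmas~\ref{lem:corner} and~\ref{lem:climb} give $\ND(\X_\theta)=\ND(\X)=\Sigma\setminus\{0\}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:realisation}.

\subsection{An example and remarks}

\begin{example}
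Let $d=2$, and carry out the construction with the single cone $C_1$ generated by the standard basis, with $w=(1,1)$ and $\lambda=3$. The tags are $\lead(z_1)$, $\lead(z_2)$ and $\lead(z_1+z_2)$. One has $m_i(z)=1$ when, for some $\nu$,
\[
z_i\equiv3^\nu\pmod{3^{\nu+1}}\qquad\text{and}\qquad\dig_{\nu+1}(z_1-3^\nu)+\dig_{\nu+1}(z_2-3^\nu)=0.
\]
The proofs of Lemmas~\ref{lem:corner} and~\ref{lem:climb} show that $-C_1\setminus\{0\}\subseteq\ND(\X)\subseteq C_1\cup-C_1$. Thus, a line is expansive for this substitution shift exactly when its slope is positive and finite.\exend
\end{example}

\begin{remark}
Consider a minimal subshift generated by a constant-shape substitution in the sense of \cite{Cab}, with an arbitrary digit set. If some power of its expansion matrix is scalar, then Lemma~\ref{lem:recode} applies, with $\Theta$ a power of the substitution. Hence, the characterisation in Theorem~\ref{thm:realisation} also holds for the aperiodic shifts in this class.
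\end{remark}

\begin{remark}
Two questions are not settled here. First, we do not treat expansions without a scalar power, for which the direction $v$ in Lemma~\ref{lem:lasso} would change from one level to the next. Second, Theorem~\ref{thm:construction} only realises symmetric sets of nondeterministic vectors, which is all that nonexpansive subspaces can detect. We do not know whether every non-symmetric set allowed by Theorem~\ref{thm:algorithm} occurs as $\ND(\X_\theta)$.
\end{remark}

\end{document}
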